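\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rr}{rr}
\DeclareMathOperator{\dist}{dist}

\title{Optimal Reduction to Depth Four for\\ Syntactically Multilinear Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an $n$-variate polynomial of degree $d$ with a syntactically multilinear circuit of size $s$ has a syntactically multilinear depth-$4$ circuit of size $\exp(O(\sqrt{H\log s}))$, where $H=d\log(en/d)$ and $n\le s\le 2^H$. This improves the bound of Kumar, Oliveira and Saptharishi whenever $d=o(n)$, and that of Tavenas whenever $d=n^{1-o(1)}$. We prove a matching lower bound for every degree. It holds over all fields for $s=\poly(n)$, and in characteristic zero for all $s$ up to $2^H$. This answers a question of Kumar, Oliveira and Saptharishi for multilinear circuits of depth $4$.

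For product-depth $\Delta$ we obtain size $s^{O((H/\log s)^{1/\Delta})}$, which also removes a factor of $\Delta$ from the earlier exponent. For $s=\poly(n)$ and $d\ge n^{\Omega(1)}$ this is optimal at every depth, constant or not. The upper bounds extend to circuits of individual degree $k$, and the depth-$4$ bound remains optimal for constant $k$.
\end{abstract}

\section{Introduction}

An algebraic circuit over a field $\F$ is a directed acyclic graph that builds a polynomial from variables $x_1,\dots,x_n$ and constants. Its sum gates take linear combinations of their inputs, and its product gates multiply them. Its size is its number of edges, and it is a formula if the graph is a tree. We study circuits that limit how often a variable can be multiplied by itself.

\begin{definition}[Multi-$k$-ic circuits]
The \emph{formal degree vector} $\Var(u)\in\N^n$ of a gate $u$ is the $i$-th unit vector at a leaf $x_i$, and zero at a constant. At a product gate it is the sum of the vectors of the children, and at a sum gate it is their coordinatewise maximum. A circuit is \emph{multi-$k$-ic} if all entries of all these vectors are at most $k$. It is \emph{syntactically multilinear} if it is multi-$1$-ic.
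\end{definition}

A $(\Sigma\Pi)^\Delta$ circuit has at most $\Delta$ pairs of alternating layers, with a sum gate on top. The product gates of its last layer compute monomials, possibly the monomial $1$. We call $\Delta$ the product-depth, and \emph{depth $4$} means $\Delta=2$. Logarithms are to base $2$. In upper bounds we make the usual assumption that the size $s$ is at least $n$ and at least the degree $d$.

\paragraph{Depth reductions.}
Valiant, Skyum, Berkowitz and Rackoff~\cite{VSBR} showed that small circuits of low degree can be made shallow at polynomial cost. Raz and Yehudayoff~\cite{RY08} showed how to do so while preserving syntactic multilinearity. Agrawal and Vinay~\cite{AV} found that even depth $4$ can be reached at a nontrivial cost. Their bound was sharpened by Koiran~\cite{Koi} and then by Tavenas.

\begin{theorem}[\cite{Tav}]\label{thm:tav}
A homogeneous $n$-variate polynomial of degree $d$ with a circuit of size $s$ has a homogeneous depth-$4$ circuit of size $2^{O(\sqrt{d\log n\log s})}$.
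\end{theorem}

Kumar, Oliveira and Saptharishi did better for multi-$k$-ic circuits of nearly full degree. We know of no later improvement of their theorem.

\begin{theorem}[\cite{KOS}]\label{thm:kos}
An $n$-variate polynomial with a multi-$k$-ic circuit of size $s$ has a multi-$k$-ic depth-$4$ circuit of size $2^{O(\sqrt{kn\log s})}$. It also has a multi-$k$-ic $(\Sigma\Pi)^\Delta$ circuit of size $s^{O(\Delta(kn/\log s)^{1/\Delta})}$.
\end{theorem}

\paragraph{How tight are these reductions?}
For $s=\poly(n)$, matching lower bounds are known at the two ends of the range of degrees. Kumar and Saraf~\cite{KS14b} showed that Theorem~\ref{thm:tav} is tight for $d=n^{\varepsilon}$ with $\varepsilon$ small. For $k=1$, $d=\Theta(n)$ and constant $\Delta$, Raz and Yehudayoff~\cite{RY09} proved the lower bound $n^{\Omega((n/\log n)^{1/\Delta})}$, which matches Theorem~\ref{thm:kos}. The correct exponent for other degrees was posed as an open problem in~\cite{KOS}.

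For growing $\Delta$, Chillara, Limaye and Srinivasan~\cite{CLS} proved a bound of $2^{\Omega(\Delta n^{1/\Delta})}$ for multilinear formulas. Kush and Saraf~\cite{KuSa} proved $d^{\Omega(d^{1/\Delta}/\Delta)}$ for set-multilinear formulas, with $n=\Theta(d^2)$. For multi-$k$-ic depth-$4$ circuits, Kayal, Saha and Tavenas~\cite{KST} proved $2^{\Omega(\sqrt n)}$ for a polynomial of individual degree $k$. Bounds for multilinear polynomials in that model appear in~\cite{KST,HS,Chi}.

\subsection{Results}

Throughout, $n\ge2$ and $1\le k\le d\le kn$. (Homogenization turns any circuit of degree $d$ into a multi-$d$-ic one, so $k\le d$ is no restriction.) All our bounds are expressed through
\[
H=d\log\frac{ekn}{d}.
\]
For $k=1$ this is, up to a constant factor, the logarithm of the number of multilinear monomials of degree at most $d$.

\begin{theorem}\label{thm:upper}
Let $f$ be an $n$-variate polynomial of degree at most $d$, over any field, with a multi-$k$-ic circuit of size $s$. For every $\Delta\ge1$, $f$ has a multi-$k$-ic $(\Sigma\Pi)^\Delta$ circuit of size
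\[
s^{O\left(1+(H/\log s)^{1/\Delta}\right)},
\]
where the implied constant is absolute. The circuit is homogeneous if $f$ is. In particular, if $s\le 2^H$, then $f$ has a multi-$k$-ic depth-$4$ circuit of size $2^{O(\sqrt{H\log s})}$.
\end{theorem}

Since $H\le d\log(en)$ and $H\le kn\log e$, this contains Theorems~\ref{thm:tav} and~\ref{thm:kos}. The exponent is asymptotically smaller than in Theorem~\ref{thm:kos} when $d=o(kn)$, and also, at any degree, when $\Delta\to\infty$. For example, take $k=1$, $s=\poly(n)$ and $d=n/\log n$. Both earlier theorems give depth-$4$ size $2^{O(\sqrt{n\log n})}$, whereas Theorem~\ref{thm:upper} gives $2^{O(\sqrt{n\log\log n})}$.

At depth $4$, the dependence on each of $n$, $d$ and $s$ is the right one.

\begin{theorem}\label{thm:four}
Let $n\le s\le 2^{H/k}$, and suppose that $\F$ has characteristic zero or that $s=n$. There is an $n$-variate polynomial over $\F$ of degree at most $d$, with a multi-$k$-ic circuit of size $O(n(k+s))$, for which every multi-$k$-ic depth-$4$ circuit has size
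\[
2^{\Omega\left(\sqrt{(H/k)\log s}\right)}.
\]
The implied constants are absolute.
\end{theorem}

\begin{corollary}
Let $k$ be a constant and $n\le s\le 2^{H/k}$. In characteristic zero, the worst-case size of a multi-$k$-ic depth-$4$ circuit equivalent to a multi-$k$-ic circuit of size $\poly(s)$ and degree $d$ is
\[
\exp\left(\Theta\left(\sqrt{d\log(ekn/d)\log s}\right)\right).
\]
For $s=\poly(n)$ this holds over every field.
\end{corollary}

At $d=kn$, Theorem~\ref{thm:four} gives $2^{\Omega(\sqrt{n\log n})}$ for every $k$ and every field, improving the bound $2^{\Omega(\sqrt n)}$ of~\cite{KST}. For large $s$ the hard polynomial has generic coefficients. An explicit one would, by Theorem~\ref{thm:upper}, give a superpolynomial lower bound for syntactically multilinear circuits, where the best known bound is nearly quadratic~\cite{AKV}.

Our last theorem treats all depths.

\begin{theorem}\label{thm:all}
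For every $\varepsilon>0$ there is $c>0$ such that the following holds over every field. Let $k=1$, $n^\varepsilon\le d\le n$ and $2\le\Delta\le c\log n$, and put $\rho=(H/\log n)^{1/\Delta}$. There is an $n$-variate polynomial $f$ of degree at most $d$, with a syntactically multilinear circuit of size $\poly(n)$, such that
\begin{itemize}
\item every syntactically multilinear $(\Sigma\Pi)^\Delta$ circuit for $f$ has size at least $n^{c\rho}$, and
\item every syntactically multilinear $(\Sigma\Pi)^\Delta$ formula for $f$ has size at least $n^{c\Delta\rho}$.
\end{itemize}
\end{theorem}

Both bounds are tight, by Theorem~\ref{thm:upper} and by unfolding its circuit. Thus the factor $\Delta$ in Theorem~\ref{thm:kos} is necessary for formulas but not for circuits. For $\Delta>c\log n$, Theorem~\ref{thm:upper} already gives polynomial size.

We do not prove that Theorem~\ref{thm:upper} is optimal in all parameters at once. The main remaining cases are growing $k$, and $\Delta\ge3$ with $d=n^{o(1)}$ or superpolynomial $s$. We return to them in Section~\ref{sec:open}.

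\subsection{Proof overview}

\paragraph{The upper bound.}
Theorem~\ref{thm:tav} cuts a circuit into pieces of low degree, and Theorem~\ref{thm:kos} cuts it into pieces with few variables. We cut according to a linear combination of the two quantities, chosen so that a piece of weight $t$ has at most $2^t$ monomials. The whole circuit has weight at most $H$. The cutting uses the gate quotients of~\cite{VSBR,AJMV} and the frontier edges of~\cite{KOS}, and the recursion follows~\cite{Tav,CKSV}. Only $\poly(s)$ different pieces ever occur, so each layer can compute all of them once. This removes the factor $\Delta$, as it does for iterated matrix multiplication~\cite{CLS}.

\paragraph{The lower bound at depth $4$.}
We use shifted partial derivatives~\cite{Kay,GKKS}. Ordinarily each derivative can be taken in only $n$ directions, so the method produces $\log n$ where we need $\log s$. We therefore differentiate with respect to the \emph{coefficients} of the hard circuit, of which there are about $s$. If every choice of coefficients admits a small depth-$4$ circuit, then so does the generic choice, and the constants of that circuit are algebraic functions that can be differentiated.

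Differentiating in one set of variables and shifting in another is the skewed measure of~\cite{KST}. Hard polynomials built from codes appear in~\cite{FLMS,KS14a}. Replacing variables by sums, so as to survive a random restriction, is also a known device; see~\cite{KuSap}.

\paragraph{The lower bound at higher depths.}
We use Raz's random partitions~\cite{Raz} and the full-rank polynomial of~\cite{RY08}. As in~\cite{RY09,CLS}, a shallow formula is a short sum of products with many factors. To get the exact exponent, we credit each factor with the logarithm of its number of variables. We also use a restriction to bound the degree of the last layer.

\section{Preliminaries}\label{sec:prelim}

Sections~\ref{sec:prelim}--\ref{sec:reduction} prove Theorem~\ref{thm:upper}. Fix $f$ and its circuit as in that theorem.

\subsection{Types and weights}

\begin{definition}[Types]
A \emph{type} is a pair $\nu=(\delta,\mathbf v)\in\N\times\N^n$. Types are added coordinatewise. We write $(\delta',\mathbf v')\preceq(\delta,\mathbf v)$ if $\delta'=\delta$ and $\mathbf v'\le\mathbf v$ coordinatewise. A polynomial \emph{fits} $\nu$ if it is homogeneous of degree $\delta$ (or zero) and has degree at most $v_i$ in each $x_i$. With $\eta=d/(kn)\le1$, the \emph{weight} of $\nu$ is
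\[
w(\nu)=\delta\log(1/\eta)+\eta\log e\cdot\sum_i v_i .
\]
\end{definition}

The weight is nonnegative, additive and monotone under $\preceq$. If $\delta\le d$ and all $v_i\le k$, then $w(\nu)\le d\log(kn/d)+d\log e=H$.

\begin{lemma}\label{lem:sparse}
A polynomial that fits $\nu$ has at most $2^{w(\nu)}$ monomials.
\end{lemma}
\begin{proof}
Let $M$ be the number of monomials that fit $\nu$. Then
\[
M\eta^\delta\le\prod_i(1+\eta+\dots+\eta^{v_i})\le\prod_i(1+\eta)^{v_i}\le e^{\eta\sum_iv_i}.\qedhere
\]
\end{proof}

\subsection{Gate quotients}

Reduce all fan-ins to at most two, and homogenize in the standard way. That is, replace each gate by copies computing its homogeneous parts of degree $0,\dots,d$, omitting copies that are syntactically zero. By induction, the formal degree vector of a copy is at most that of the original gate. We obtain a homogeneous multi-$k$-ic circuit of size $O(sd^2)$ whose outputs are the nonzero homogeneous parts of $f$.

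Write $[u]$ for the polynomial at a gate $u$ of this circuit. Give $u$ the type $\nu(u)=(\delta(u),\Var(u))$, where $\delta(u)$ is its formal total degree, and put $w(u)=w(\nu(u))$. Then $[u]$ fits $\nu(u)$. A product gate $u=u_L\times u_R$ has $\nu(u)=\nu(u_L)+\nu(u_R)$, and we name its children so that $w(u_L)\le w(u_R)$. Every child $u'$ of a sum gate $u$ has $\nu(u')\preceq\nu(u)$. Variables and scalars have the types of the corresponding leaves.

Form an acyclic graph on the gates and one extra vertex $\bot$ of type zero, with these labelled edges:
\begin{itemize}
\item from a sum gate to each child, labelled by the coefficient of that child;
\item from a product gate $u$ to $u_R$, labelled by $[u_L]$;
\item from a leaf to $\bot$, labelled by the variable or constant at the leaf.
\end{itemize}
Let $E=s^{O(1)}$ be the number of edges. For each edge $(a,b)$, the difference $\nu(a)-\nu(b)$ is a type, and the type of the label is $\preceq\nu(a)-\nu(b)$.

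\begin{definition}[Quotients]
If $v$ is reachable from $u$, the \emph{quotient} $[u:v]$ is the sum, over all paths from $u$ to $v$, of the product of the labels on the path. We assign it the type $\nu(u)-\nu(v)$, and hence the weight $w(u)-w(v)$.
\end{definition}

There are $s^{O(1)}$ quotients. Each fits its type, since types telescope along a path. By induction on $u$, we have $[u:\bot]=[u]$. Thus every label is a scalar, a variable or a quotient.

\section{Decomposing a quotient}

An \emph{expansion} of a quotient of type $\nu$ expresses it as a linear combination of products of variables and quotients, such that in every product the types of the factors add up to a type $\preceq\nu$. Substituting an expansion for a factor of an expansion, and multiplying out, gives another expansion.

\begin{lemma}\label{lem:halve}
A quotient of weight $W>0$ has an expansion with at most $E^2$ products, each with at most five factors, in which every quotient has weight at most $W/2$.
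\end{lemma}
\begin{proof}
Let the quotient be $[u:v]$. Along a path from $u$ to $v$, the quantity $w(\cdot)-w(v)$ falls monotonically from $W$ to $0$. So the path has exactly one edge $(a,b)$ with
\[
w(a)-w(v)>W/2\ge w(b)-w(v).
\]
Grouping the paths by this edge, whose label we denote by $\lambda_{ab}$, gives the expansion
\begin{equation}\label{eq:frontier}
[u:v]=\sum_{(a,b)}[u:a]\cdot\lambda_{ab}\cdot[b:v].
\end{equation}
It has at most $E$ products, and the two outer factors of each have weight at most $W/2$. The label is a scalar, a variable, or a quotient $[a_L:\bot]$ of weight $w(a_L)\le W$.

If $v=\bot$, then $w(a_L)\le w(a)/2\le W/2$, so \eqref{eq:frontier} is already as required. For general $v$, apply this special case to each label $[a_L:\bot]$ of weight greater than $W/2$. That replaces the label by at most $E$ products, each with at most three factors, in which all quotients have weight at most $w(a_L)/2\le W/2$.
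\end{proof}

\begin{lemma}\label{lem:threshold}
Let $t>0$ and put $N(W)=2W/t-1$. A quotient of weight $W>t$ has an expansion with at most $E^{2N(W)}$ products, each with at most $5N(W)$ factors, in which every quotient has weight at most $t$.
\end{lemma}
\begin{proof}
We use induction on $\lceil\log(W/t)\rceil$. Apply Lemma~\ref{lem:halve} and consider one of the resulting products. Let $W_1,\dots,W_j$ be the weights of its quotients of weight greater than $t$. We claim that
\[
1+\sum_{i=1}^jN(W_i)\le N(W).
\]
For $j=0$, this follows from $W>t$. For $j=1$, the left side is at most $W/t\le N(W)$, because $W_1\le W/2$. For $j\ge2$, it is at most $1+2W/t-2$, because $\sum_iW_i\le W$. Expanding these $j$ quotients by induction gives both bounds.
\end{proof}

\section{Reduction to product-depth $\Delta$}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\rho=\max\{2,(H/\log s)^{1/\Delta}\}$ and $t_j=\rho^j\log s$. Let $J$ be the least $j\ge1$ with $t_j\ge H$. Then $J\le\Delta$ and $J\le1+\log H\le s^{O(1)}$.

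We build $J$ levels from the bottom up, each a $\Sigma\Pi$ pair of layers. Level $j$ has one sum gate for each variable and one for each quotient of weight at most $t_j$.

At level $1$, write each of these polynomials as a sum of monomials. By Lemma~\ref{lem:sparse}, a quotient needs at most $2^{t_1}=s^\rho$ monomials, each of degree at most $d$.

At level $j\ge2$, copy the variables and the quotients of weight at most $t_{j-1}$ from the level below. Compute each remaining quotient by Lemma~\ref{lem:threshold} with $t=t_{j-1}$. This takes at most $E^{4\rho}$ products, each of at most $10\rho$ gates from level $j-1$.

Every level has $s^{O(\rho)}$ edges, and hence so does the whole circuit. Each homogeneous part of $f$ is a quotient $[u:\bot]$ of weight at most $H$, so it is computed at level $J$. Merge the corresponding sum gates into one output gate.

By induction on the level and the definition of an expansion, the subcircuit for a quotient of type $(\delta,\mathbf v)$ is homogeneous of degree $\delta$ and has formal degree vector at most $\mathbf v$. Every entry of $\mathbf v$ is at most $k$, so the circuit is multi-$k$-ic.
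\end{proof}

\section{A matching lower bound at depth four}

\subsection{The hard polynomial}

Let $k,r,m,q,b,\sigma$ be positive integers such that
\begin{equation}\label{eq:params}
m\ge2,\qquad q\ge4,\qquad 32\mid b,\qquad (354q)^4\le\sigma\le q^{b/4}.
\end{equation}
A Hamming ball of radius $b/4$ in $[q]^b$ has at most $2^bq^{b/4}\le q^{3b/4}$ words. A greedy choice therefore gives a code $\mathcal C\subseteq[q]^b$ with $\sigma$ words at pairwise distance at least $b/4$. Define
\[
P(x,y)=\prod_{j=1}^r\ \sum_{u\in\mathcal C}y_{j,u}\prod_{i=1}^b\left(\sum_{l=1}^m x_{j,i,u(i),l}^{\,k}\right).
\]
There are $rbqm$ variables $x_{j,i,a,l}$ and $r\sigma$ variables $y_{j,u}$. The defining expression gives a multi-$k$-ic circuit of size $O(krbqm+rb\sigma)$.

We regard $P$ as a polynomial in $x$ over a field $\K$. Here $\K$ is either $\F(y)$ or, if $\F$ has characteristic zero, the algebraic closure of $\F(y)$. In both cases the derivations $\partial_{j,u}=\partial/\partial y_{j,u}$ are defined on $\K$, since derivations extend to separable algebraic extensions. They act on polynomials over $\K$ coefficient by coefficient. This action obeys the product rule and does not increase degree.

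\subsection{Differentiating the coefficients}

\begin{lemma}\label{lem:generic}
Every multi-$k$-ic depth-$4$ circuit over $\K$ that computes $P$ has size at least
\[
S_0=\min\{m^{b/32},\sigma^{r/2}\}.
\]
\end{lemma}
\begin{proof}
Put $t=b/32$, and take such a circuit of size $S<m^t$. We show that $S\ge\sigma^{r/2}$.

\medskip\noindent\emph{The restriction.}
For each triple $(j,i,a)$, independently keep a uniformly random one of the $m$ variables $x_{j,i,a,l}$, and call it $z_{j,i,a}$. Set the others to zero. A monomial with at least $t$ distinct variables survives with probability at most $m^{-t}$. Hence some restriction kills all such monomials in the last layer. It turns $P$ into
\[
P'=\prod_{j=1}^r\sum_{u\in\mathcal C}y_{j,u}\prod_{i=1}^bz_{j,i,u(i)}^k,
\]
a polynomial in $N=rbq$ variables.

The restricted circuit writes $P'$ as a sum of at most $S$ nonzero products $Q_1\cdots Q_A$. Each $Q_h$ has degree at most $kt$. Since the circuit is multi-$k$-ic, $\sum_h\deg Q_h\le kN$. Merge pairs of factors of degree at most $kt/2$ for as long as possible. The degrees remain at most $kt$, and now $A\le2N/t+1\le65rq$.

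\medskip\noindent\emph{The measure.}
Let $\ell$ be the largest positive integer with $(1+N/\ell)^{kb/4}\ge\sigma$. It exists because $\ell=1$ qualifies, by~\eqref{eq:params}. Put $\theta=1+N/\ell$. Since $1+N/\ell\le(1+N/(\ell+1))^2$, we have
\begin{equation}\label{eq:theta}
\sigma\le\theta^{kb/4}\le\sigma^2.
\end{equation}
Let $V(p)$ be the number of monomials in $z$ of degree at most $p$, with $V(p)=0$ for $p<0$. For $p\ge1$ we have $V(p)/V(p-1)=1+N/p$. Therefore
\begin{equation}\label{eq:growth}
V(\ell+p)\le\theta^{p}\,V(\ell)\qquad\text{for every integer $p$, positive or negative.}
\end{equation}
For $\mathbf u=(u_1,\dots,u_r)\in\mathcal C^r$, put $\partial_{\mathbf u}=\partial_{1,u_1}\cdots\partial_{r,u_r}$. Define
\[
\mu(Q)=\dim_\K\operatorname{span}_\K\{z^\alpha\,\partial_{\mathbf u}Q:\ |\alpha|\le\ell,\ \mathbf u\in\mathcal C^r\}.
\]
This measure is subadditive.

\medskip\noindent\emph{Products have small measure.}
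Each term of $\partial_{\mathbf u}(Q_1\cdots Q_A)$ differentiates a set $I$ of at most $r$ factors. It therefore equals $\prod_{h\notin I}Q_h$ times a polynomial of degree at most $krt$. There are at most $(65eq)^r\le(177q)^r$ possible sets $I$. By~\eqref{eq:theta} we have $\theta^{kt}\le\sigma^{1/4}$, so~\eqref{eq:growth} gives
\begin{equation}\label{eq:mu-upper}
\mu(P')\le S\,(177q)^r\,V(\ell+krt)\le S\,(177q)^r\sigma^{r/4}\,V(\ell).
\end{equation}

\medskip\noindent\emph{The hard polynomial has large measure.}
The derivative $\partial_{\mathbf u}P'$ is the monomial $M_{\mathbf u}=\prod_{j,i}z_{j,i,u_j(i)}^k$. Let $\mathcal A_{\mathbf u}=\{z^\alpha M_{\mathbf u}:|\alpha|\le\ell\}$. Then $|\mathcal A_{\mathbf u}|=V(\ell)$, and $\mu(P')$ is the size of the union of these sets.

The degree of the least common multiple of $M_{\mathbf u}$ and $M_{\mathbf v}$ exceeds their common degree by $k\sum_j\dist(u_j,v_j)$. By~\eqref{eq:growth},
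\[
|\mathcal A_{\mathbf u}\cap\mathcal A_{\mathbf v}|\le V(\ell)\prod_j\theta^{-k\dist(u_j,v_j)}.
\]
For fixed $\mathbf u$, the sum of the right side over $\mathbf v$ is at most $V(\ell)(1+\sigma\theta^{-kb/4})^r\le2^rV(\ell)$. The Cauchy--Schwarz inequality now gives
\[
\mu(P')\ge\frac{\left(\sum_{\mathbf u}|\mathcal A_{\mathbf u}|\right)^2}{\sum_{\mathbf u,\mathbf v}|\mathcal A_{\mathbf u}\cap\mathcal A_{\mathbf v}|}\ge(\sigma/2)^r\,V(\ell).
\]
Comparing this with~\eqref{eq:mu-upper} yields $S\ge(\sigma^{3/4}/(354q))^r\ge\sigma^{r/2}$.
\end{proof}

In characteristic zero the variables $y$ can be replaced by constants. Their number is then no longer limited by $n$.

\begin{lemma}\label{lem:specialize}
If $\F$ has characteristic zero, there is $y^*\in\F^{r\sigma}$ such that every multi-$k$-ic depth-$4$ circuit over $\F$ for $P(x,y^*)$ has size at least $S_0$.
\end{lemma}
\begin{proof}
Up to the choice of edge coefficients, there are finitely many multi-$k$-ic depth-$4$ circuits in $x$ of size less than $S_0$. Fix one, and treat its edge coefficients as unknowns $\beta$. Comparing coefficients with $P(x,y)$ gives a system of equations in $\F[\beta,y]$.

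By Lemma~\ref{lem:generic}, the system has no solution $\beta$ over $\overline{\F(y)}$. By the Nullstellensatz, its equations generate the unit ideal of $\F(y)[\beta]$. After clearing denominators, the ideal that they generate in $\F[\beta,y]$ contains a nonzero polynomial in $y$ alone. The system has no solution at any $y^*$ where that polynomial is nonzero. As $\F$ is infinite, one point $y^*$ works for all the finitely many circuits.
\end{proof}

\subsection{Choosing the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Put $h=H/k$, and let $\Gamma$ be a large absolute constant. If $h\le\Gamma\log n$, take $x_1+\dots+x_n$. It needs size $n\ge2^{\sqrt{h\log s}/\Gamma}$, because $\log s\le h$.

Otherwise, replace $s$ by $\min\{s,\lfloor2^{h/\Gamma}\rfloor\}$. This keeps $s\ge n$ and changes $\log s$ by a factor of at most $2\Gamma$. We may thus assume $h\ge\Gamma\log s$. Since $h\le(d/k)\log(en)$ and $h\le n\log e$, both $d/k$ and $n$ are $\Omega(\Gamma)$. The implied constants here and in the choice of parameters below do not depend on $\Gamma$.

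Set
\[
D=\left\lfloor\frac d{32k}\right\rfloor,\qquad m=\left\lfloor\sqrt{\frac n{2D}}\right\rfloor,\qquad q=\max\{4,\lfloor m^{1/12}\rfloor\}.
\]
Then $4\le q\le m$, $\log q=\Theta(\log m)$ and $D\log m=\Theta(h)$. In characteristic zero let $\sigma=s$. In positive characteristic, where $s=n$, let $\sigma=\lfloor n^{1/3}\rfloor$. In both cases $(354q)^4=O(n^{1/6})$, which is at most $\sigma$ because $n$ is large. Finally, put
\[
R=\sqrt{D\log m\log\sigma},\qquad r=\left\lfloor\frac R{\log\sigma}\right\rfloor,\qquad b=32\left\lfloor\frac R{32\log m}\right\rfloor.
\]
We have $R=\Theta(\sqrt{h\log s})=\Omega(\sqrt\Gamma\log s)$. So for large $\Gamma$, both $r\log\sigma$ and $b\log q$ are $\Theta(R)$, and $\sigma\le q^{b/4}$. Thus~\eqref{eq:params} holds and $S_0=2^{\Omega(R)}$.

Since $rb\le D$, the polynomial $P$ has at most $Dm^2\le n/2$ variables $x$. Its total degree is at most $krb+r\le d$, and its circuit has size $O(n(k+s))$.

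In characteristic zero, take $P(x,y^*)$ from Lemma~\ref{lem:specialize}. In positive characteristic, take $P(x,y)$ itself. It has $r\sigma\le\sqrt n\cdot n^{1/3}\le n/2$ further variables. A depth-$4$ circuit for it is also a circuit in $x$ over $\F(y)$, so Lemma~\ref{lem:generic} applies. In either case, unused variables can be set to zero in any circuit.
\end{proof}

\section{Matching lower bounds at higher depths}

\subsection{Relative rank}

Let $D$ be even, let $\chi:[D]\to\{\pm1\}$ be a colouring, and let $p$ be a multilinear polynomial in the variables $z_i$ with $i\in Z\subseteq[D]$. Arrange the coefficients of $p$ in a matrix. Its rows are indexed by the multilinear monomials in the positive variables of $Z$, and its columns by those in the negative variables. Let $\rr(p,Z)$ be the rank of this matrix divided by $2^{|Z|/2}$.

For fixed $Z$, this quantity is subadditive in $p$. It is multiplicative for products over disjoint sets $Z$. It is at most $2^{-|\chi(Z)|/2}$, where $\chi(Z)=\sum_{i\in Z}\chi(i)$. We say that $g$ has \emph{full rank} if $\rr(g,[D])=1$ whenever $\chi([D])=0$. The next lemma is due to Raz and Yehudayoff, and we include a proof.

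\begin{lemma}[\cite{RY08}]\label{lem:fullrank}
Over a field with at least $2^{3D}$ elements, some polynomial of full rank has a syntactically multilinear circuit of size $O(D^3)$.
\end{lemma}
\begin{proof}
Put $g_\emptyset=1$. For each nonempty interval $[a,b]$ with an even number of elements, define
\[
g_{[a,b]}=\sum_{\substack{a<c\le b\\ c-a\text{ odd}}}\omega_{a,c,b}\,(1+z_az_c)\,g_{[a+1,c-1]}\,g_{[c+1,b]},
\]
where the $\omega_{a,c,b}$ are parameters. Suppose $\chi([a,b])=0$, and let $c$ be least with $\chi([a,c])=0$. Then $\chi(a)=-\chi(c)$, and both subintervals have colour sum zero.

Recursing on these choices, we find a $0/1$ setting of the parameters that turns $g_{[1,D]}$ into $\prod(1+z_az_c)$, taken over a perfect matching of oppositely coloured indices. The matrix of this product is a permutation matrix. So for each $\chi$ with $\chi([D])=0$, the determinant is a nonzero polynomial in $\omega$. The product of these determinants has degree less than $2^{3D}$, so it is nonzero at some point of the field.
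\end{proof}

Let $\psi(T)=\log(1+T)/T$. This function is decreasing, and it is at most $1$ for $T\ge1$.

\begin{lemma}\label{lem:factor}
There is an absolute constant $\gamma>0$ with the following property. Let $T\ge1$, and suppose that $|Z|\le T$ or $\deg p\le T/32$. Then for uniformly random $\chi$,
\[
\mathbb E[\rr(p,Z)]\le2^{-\gamma|Z|\psi(T)}.
\]
\end{lemma}
\begin{proof}
The case $Z=\emptyset$ is trivial. For nonempty $Z$, the expectation of $2^{-|\chi(Z)|/2}$ is less than $1$. It is also $O(|Z|^{-1/2})$, since $\chi(Z)$ takes each value with probability $O(|Z|^{-1/2})$. So for some absolute $\gamma\in(0,1/4]$ it is at most $(1+|Z|)^{-\gamma}=2^{-\gamma|Z|\psi(|Z|)}$. This settles the case $|Z|\le T$.

If $|Z|>T\ge32\deg p$, then $p$ has at most $(32e)^{|Z|/32}\le2^{|Z|/4}$ monomials. Hence $\rr(p,Z)\le2^{-|Z|/4}$ for every $\chi$.
\end{proof}

\subsection{Formulas with a low-degree last layer}

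\begin{lemma}\label{lem:formula}
Let $\Delta\ge2$ and $\kappa\ge8e$, and suppose that $T=D/\kappa^{\Delta-1}$ is at least $D^{1/(2\Delta)}$. Let a polynomial $g$ of full rank be computed by a syntactically multilinear formula of size $S$ with exactly $\Delta$ pairs of $\Sigma\Pi$ layers. If all monomials in its last layer have degree at most $T/32$, then
\[
\log S\ge\frac{\gamma}{8e}(\Delta-1)\kappa\log D-\log(D+1).
\]
\end{lemma}
\begin{proof}
Assign sets of indices to the gates from the top down. The root gets $[D]$, and the children of a sum gate inherit its set. The set of a product gate above the last layer is partitioned among its children, so that the set of each child contains all the variables below that child. Define thresholds
\[
B_i=T\kappa^{(\Delta-1-i)/2}\qquad(1\le i\le\Delta-1).
\]
They decrease with $i$, they are at most $D$, and $B_{\Delta-1}=T$.

\medskip\noindent\emph{The decomposition.}
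Expand the formula from the root. At a sum gate, branch over all children. At the $i$-th product gate of a branch, let $D_i$ be the largest size of the set of a child. If $D_i\le B_i$ or $i=\Delta-1$, stop and take all the children as factors. Otherwise continue into one child whose set has size $D_i$, and take the other children as factors.

This writes $g$ as a linear combination of at most $S$ products, one for each gate at which we stop. In each product, the sets of the factors partition $[D]$.

Fix a product that stops at step $j$. Put $\hat D_0=D$, $\hat D_i=D_i$ for $1\le i<j$, and $\hat D_j=B_j$. This sequence is nonincreasing, and $\hat D_i\ge B_i$ for $1\le i\le j$.

The factors taken at a step $i<j$ have sets of size at most $\hat D_i$, and these sizes add up to $\hat D_{i-1}-\hat D_i$. The sizes at step $j$ add up to $\hat D_{j-1}$. Each factor taken at step $j$ either has a set of size at most $B_j$, or has degree at most $T/32$ with $B_j=T$. The colours of disjoint sets are independent. By Lemma~\ref{lem:factor}, the expected relative rank of the product is therefore at most $2^{-\gamma G}$, where
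\begin{equation}\label{eq:gain}
G=\sum_{i=1}^j(\hat D_{i-1}-\hat D_i)\,\psi(\hat D_i)\ \ge\ \sum_{i=1}^j\left(\frac{\hat D_{i-1}}{\hat D_i}-1\right)\log B_i .
\end{equation}

\medskip\noindent\emph{Estimating $G$.}
Put $\lambda=\frac{\Delta-1-i}{2(\Delta-1)}\in[0,\frac12]$. Then
\[
\log B_i=\lambda\log D+(1-\lambda)\log T\ge\frac{\Delta-i}{4\Delta}\log D.
\]
The geometric mean of $(\Delta-i)/\Delta$ over $1\le i\le j$ is smallest when $j=\Delta-1$. There it equals $(\Delta!/\Delta^\Delta)^{1/(\Delta-1)}\ge1/e$. So the geometric mean of $\log B_1,\dots,\log B_j$ is at least $(\log D)/(4e)$.

Next, put $\xi=(\Delta-1)/j\ge1$. The geometric mean of the ratios $\hat D_{i-1}/\hat D_i$ is
\[
(D/B_j)^{1/j}=\kappa\cdot\kappa^{(\xi-1)/2}\ge\kappa e^{\xi-1}\ge\kappa\xi.
\]
Apply the inequality of arithmetic and geometric means to the terms $(\hat D_{i-1}/\hat D_i)\log B_i$ of~\eqref{eq:gain}. Using also $\log B_i\le\log D$ and $\kappa\ge8e$, we get
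\[
G\ge j\kappa\xi\,\frac{\log D}{4e}-j\log D\ge\frac{(\Delta-1)\kappa\log D}{8e}.
\]

Finally, $\mathbb E[\rr(g,[D])]\ge\Pr[\chi([D])=0]\ge1/(D+1)$. The lemma follows by subadditivity.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Assume $2\le\Delta\le(\log n)/\Gamma$, where $\Gamma$ is large in terms of $\varepsilon$. Then $n$ and $d$ are large as well. Put $D=2\lfloor d/4\rfloor$ and $m=\lfloor n/D\rfloor\ge2$, so that $H\le12D\log m$. We have $\rho^\Delta\ge d/\log n\ge\sqrt d$. Hence $\rho\ge D^{1/(2\Delta)}$ and $\rho\ge2^{\varepsilon\Gamma/2}$.

Set $\kappa=\rho/24\ge8e$. Then
\begin{equation}\label{eq:T}
T=\frac D{\kappa^{\Delta-1}}=24^{\Delta-1}\rho\,\frac{D\log n}H\ge\Delta\rho\,\frac{\log n}{\log m}.
\end{equation}
In particular $T\ge\rho\ge D^{1/(2\Delta)}$.

Suppose first that $|\F|\ge2^{3D}$. Take $g$ from Lemma~\ref{lem:fullrank} and let
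\[
f=g(L_1,\dots,L_D),\qquad L_i=x_{i,1}+\dots+x_{i,m}.
\]
This polynomial has at most $n$ variables, degree at most $d$, and a syntactically multilinear circuit of size $\poly(n)$.

Consider a syntactically multilinear $(\Sigma\Pi)^\Delta$ formula for $f$. Pad it to exactly $\Delta$ pairs of layers, at a cost of at most $2\Delta$ edges, and let $S$ be its size. Suppose $S\le n^{\Delta\rho/32}$. By~\eqref{eq:T}, $S\le m^{T/32}$.

Keep one random variable in each $L_i$ and set the others to zero. The expected number of surviving last-layer monomials of degree greater than $T/32$ is less than $1$. Some restriction therefore gives a formula for $g$ to which Lemma~\ref{lem:formula} applies. Since $\rho$ is large and $\log D=\Omega(\varepsilon\log n)$, we conclude in all cases that
\begin{equation}\label{eq:final}
\log S=\Omega(\varepsilon\Delta\rho\log n).
\end{equation}

If $\F$ is smaller, construct $f$ over an extension of degree $3D$. Write $f=\sum_i\beta_if_i$, where the $\beta_i$ form a basis of the extension and the $f_i$ are defined over $\F$. Simulating the circuit coordinate by coordinate gives each $f_i$ a syntactically multilinear circuit of size $\poly(n)$ over $\F$. Formulas for all the $f_i$ combine into one for $f$ of the same depth. So some $f_i$ needs formulas of size at least $1/(3D)$ times the bound for $f$. As $\varepsilon\rho$ is large, this loss does not affect~\eqref{eq:final}.

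Lastly, a $(\Sigma\Pi)^\Delta$ circuit of size $S$ unfolds into a formula of size at most $S^{3\Delta}$, and unfolding preserves syntactic multilinearity. This gives the bound for circuits.
\end{proof}

\section{Open problems}\label{sec:open}

For growing $k$, the exponents in Theorems~\ref{thm:upper} and~\ref{thm:four} differ by a factor of $\sqrt k$. Showing that the upper bound is tight at $d=kn$ would have a strong consequence. Let $k=2^b-1\le\poly(n)$, and let $f$ have individual degree at most $k$. Let $\tilde f$ be the multilinear polynomial in $nb$ variables that becomes $f$ under $x_{i,j}\mapsto x_i^{2^j}$, for $0\le j<b$. If $\tilde f$ has syntactically multilinear circuits of polynomial size, then Theorem~\ref{thm:kos} and this substitution give $f$ a multi-$k$-ic depth-$4$ circuit of size $2^{O(\sqrt{nb\log n})}$. Any asymptotically larger exponent in a lower bound for $f$ would thus prove a superpolynomial multilinear circuit lower bound for $\tilde f$.

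For $\Delta\ge3$, $k=1$, $s=\poly(n)$ and $d=n^{o(1)}$, our upper bound is $n^{O(d^{1/\Delta})}$. Theorem~\ref{thm:all}, applied with $d^2$ variables, gives only $d^{\Omega(d^{1/\Delta})}$. The partial derivative method has known limits in low degree~\cite{LST}. We do not know whether the tensor methods recently applied to branching programs in~\cite{ZRL} can close this gap. It also remains open whether the dependence on superpolynomial $s$ is optimal for $\Delta\ge3$, or for $\Delta=2$ in positive characteristic.

Finally, Theorem~\ref{thm:upper} widens the route to multilinear circuit lower bounds proposed in~\cite{KOS}. That route needs an explicit $n^{\Omega(\sqrt d)}$ lower bound for multilinear depth-$4$ circuits at some degree $d=\omega(n/\log n)$. Any degree $d=n^{1-o(1)}$ now suffices, since then $H=o(d\log n)$.

\end{document}
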